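\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Zh}{\widehat{\mathcal{Z}}}
\newcommand{\e}{\epsilon}
\newcommand{\N}{\mathsf{N}}
\newcommand{\arm}{\mathsf{a}}
\newcommand{\leg}{\mathsf{l}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\title{Blowup relations on $\mathbb{C}^2/\mathbb{Z}_2$ from the poles of Nekrasov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the bilinear relations on 5d pure $SU(2)$ Nekrasov functions
that underlie the quantum $q$-Painlev\'e equation, and of the accompanying identities at
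Chern--Simons levels $1$ and $2$. Shchechkin deduced these results from the
Nakajima--Yoshioka blowup relations. We obtain them from the sum over partitions by
Liouville's theorem, without using those relations or any moduli space.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background and main results.}
Bershtein, Gavrylenko and Marshakov proposed a solution of a quantum $q$-Painlev\'e
equation by Fourier series of Nekrasov functions, and reduced their proposal to four
bilinear identities \cite[Conjecture 4.2]{BGM17}. One of these goes back to \cite{BS16}.
For $q_1q_2=1$ it was proved in \cite{BS18}, together with a Chern--Simons analogue
suggested in \cite{BGM18}. The case of general $q_1,q_2$ was settled by Shchechkin
\cite{S20}. Our purpose is a simpler proof of his results.

Let $\Z^{[l]}(u;q_1,q_2|z)$ be the full 5d pure $SU(2)$ Nekrasov function at
Chern--Simons level $l$, and put $q=q_1q_2$. For $d\in\mathbb{Z}$ and
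$c\in\mathbb{Z}/4\mathbb{Z}$ define
\begin{equation}\label{hatZ}
\Zh^{d}_c=\sum_{k\equiv c \bmod 4}
\Z^{[l]}(uq_1^{k};q_1^2,q_2q_1^{-1}|q_1^dz)\,
\Z^{[l]}(uq_2^{k};q_1q_2^{-1},q_2^2|q_2^dz).
\end{equation}
The two factors correspond to the two charts of the minimal resolution of
$\mathbb{C}^2/\mathbb{Z}_2$. We prove the following identities of series in $z$, for
arbitrary $q_1,q_2$ (see Remark \ref{rem:allq}).
\begin{itemize}
\item At level $l=0$,
\begin{align}
\Zh^{1}_c&=\Zh^{-1}_c, && c \text{ even},\label{even1}\\
\Zh^{\pm2}_c&=\Zh^{0}_c-q^{\pm1/2}z^{1/2}\,\Zh^{0}_{c+2}, && c \text{ even},\label{even2}\\
\Zh^{d}_c&=q^{d/4}\,\Zh^{-d}_{c+2}, && c \text{ odd},\quad d=0,1,2.\label{odd}
\end{align}
\item At level $l=1$,
\begin{equation}\label{CS}
\Zh^{2}_c=\Zh^{0}_c-(qz)^{1/2}\,\Zh^{1}_{c+2},\qquad c \text{ even}.
\end{equation}
\item The instanton parts satisfy
\begin{align}
\Z^{[1]}_{inst}(u;q_1,q_2|z)&=\Z^{[1]}_{inst}(u;q_1^{-1},q_2^{-1}|z),\label{level1}\\
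\Z^{[2]}_{inst}(u;q_1,q_2|z)&=(z;q_1,q_2)_\infty\,\Z^{[0]}_{inst}(u;q_1,q_2|z).\label{level2}
\end{align}
\end{itemize}
In \cite{S20} the sums run over $n=k/2$, so the relations there are sums and differences
of ours over the two values of $c$. Relations (4.22), (4.23) of \cite{BGM17} are the cases
$d=0,1$ of \eqref{odd}, and (4.24), (4.25) are \eqref{even1}, \eqref{even2}.
The case $d=2$ of \eqref{odd} is not among the relations of \cite{S20}. Formula \eqref{CS}
is the level $1$ relation of \cite{S20} with a misprint corrected, see
Remark \ref{rem:misprint}.

\paragraph{Method.}
The proof in \cite{S20} takes the Nakajima--Yoshioka relations as input. These rest on
the geometry of moduli of sheaves on the blown-up plane \cite{NY05} and, for $l\neq0$, on
wall-crossing for perverse coherent sheaves \cite{NY09}. A bilinear relation is then
convolved with a third Nekrasov function, and the convolution is undone by separate
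arguments in the even, odd and Chern--Simons cases. Identities \eqref{level1},
\eqref{level2} require higher blowup relations and a further recursion.

We work with the sum over partitions itself, as a function of $a=\log u$.
Write $q_i=e^{\e_i}$.
\begin{enumerate}
\item The poles of $\Z^{[l]}$ are simple, and its residues at $a=r\e_1+s\e_2$ and
$a=r\e_1-s\e_2$ are opposite. One sees this by moving boxes between the two Young diagrams.
\item The sums \eqref{hatZ} inherit this property, by a reflection of the summation index.
\item Hence the first nonzero coefficient in the difference of the two sides of a relation
would have no poles. So it suffices to check the relation as $u\to\infty$, where only the
terms with $|k|\le2$ matter.
\end{enumerate}
We quote just two standard combinatorial facts: the arm--leg identity \eqref{armleg} and,
for \eqref{level2} only, a specialization \eqref{cauchy} of the Cauchy identity for
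Macdonald polynomials.

The property in step 1 is known. It is a form of Zamolodchikov's recursion \cite{Z84},
which was carried over to gauge theory in \cite{P09,FL09} and proved for the pure 5d theory
by Yanagida \cite{Y10}. Proving an identity by comparing poles and asymptotics is the
strategy of \cite{FL09}. Sign changes of fluxes were used to cancel residues on compact
toric surfaces in \cite{BBRT15,BFMRST20}; the second paper calls the residue identity
``abstruse duality'', and a 5d version is in \cite[Appendix K.2]{KMMTZ25}. We prove step 1
in full, for every $l$. The way we group the diagrams is essentially the ``dual families''
of Sysoeva and Bykov \cite{SB22}, who treat the 4d theory. We do not know of an earlier
derivation of blowup relations by steps 2 and 3.

\paragraph{Content.}
Section \ref{sec:Nek} contains the definitions and step 1. In Section \ref{sec:rel} we
carry out steps 2 and 3 and prove \eqref{even1}--\eqref{CS}. In Section \ref{sec:appl} we
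prove \eqref{level1} and \eqref{level2}, and observe that the same argument yields the
Nakajima--Yoshioka relations at level $0$. Some open directions are listed at the end.

\section{Nekrasov functions and their poles}\label{sec:Nek}

\subsection{5d Nekrasov partition function}

Our conventions are those of \cite{S20}. Put $u=e^a$ and $u_1=u_2^{-1}=e^{a/2}$.
Fractional powers of $u,q_1,q_2$ are defined through $a,\e_1,\e_2$. In all proofs we assume
\begin{equation}\label{region}
\e_1<0<\e_2,\qquad \e_1/\e_2\notin\mathbb{Q};
\end{equation}
Remark \ref{rem:allq} removes this assumption. In this region the double Pochhammer symbol
is the convergent product
\begin{equation}\label{poch}
(x;q_1,q_2)_\infty=\prod_{i\ge0>j}(1-xq_1^iq_2^j)^{-1}.
\end{equation}
The Nekrasov function is the product of its classical, 1-loop and instanton parts:
\begin{gather}
\Z^{[l]}(u;q_1,q_2|z)=(z/q)^{-\frac{a^2}{4\e_1\e_2}}\cdot
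(u;q_1,q_2)_\infty(u^{-1};q_1,q_2)_\infty\cdot\Z^{[l]}_{inst}(u;q_1,q_2|z),\\
\Z^{[l]}_{inst}=\sum_{\lambda^{(1)},\lambda^{(2)}}(z/q)^{|\lambda^{(1)}|+|\lambda^{(2)}|}\,
\frac{\prod_{\alpha=1}^2\prod_{(i,j)\in\lambda^{(\alpha)}}
(q^{1/2}u_\alpha q_1^{i-1}q_2^{j-1})^{-l}}
{\prod_{\alpha,\beta=1}^2\N_{\lambda^{(\alpha)},\lambda^{(\beta)}}(u_\alpha/u_\beta)},
\label{inst}\\
\N_{\lambda,\mu}(u)=\prod_{(i,j)\in\lambda}\bigl(1-uq_1^{\leg_\lambda}q_2^{-\arm_\mu-1}\bigr)
\prod_{(i,j)\in\mu}\bigl(1-uq_1^{-\leg_\mu-1}q_2^{\arm_\lambda}\bigr).\label{N}
\end{gather}
The sum is over pairs of partitions, and $\arm_\lambda=\lambda_i-j$,
$\leg_\lambda=\lambda'_j-i$ are the arm and leg of the box $(i,j)$.

\paragraph{Elementary properties.}
Exchanging the two partitions shows that $\Z^{[l]}$ is even in $a$. The coefficient of
$z^n$ in $\Z^{[l]}_{inst}$ lies in $u^{ln/2}\,\mathbb{C}(u)$, and its poles in
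$\mathbb{C}^*$ are among the points $u=q_1^rq_2^s$, $r,s\in\mathbb{Z}$. Since
$\N_{\lambda,\mu}(u)$ has degree $|\lambda|+|\mu|$ and constant term $1$, a term of
\eqref{inst} is
\begin{equation}\label{termbound}
O\bigl(u^{-(1+l/2)|\lambda^{(1)}|-(1-l/2)|\lambda^{(2)}|}\bigr),\qquad u\to\infty.
\end{equation}
In particular,
\begin{equation}\label{asymp}
\Z^{[0]}_{inst}=1+O(u^{-1}),\qquad \Z^{[\pm1]}_{inst}=1+O(u^{-1/2}).
\end{equation}
All limits and estimates are taken along $u>0$, separately for each power of $z$.

\paragraph{Character form.}
For an integer combination of monomials $X=\sum_w m_ww$ write
\[
X^*=\sum_w m_ww^{-1},\qquad \Lambda[X]=\prod_w(1-w)^{m_w},
\]
and, if the sum is finite, $\ch_pX=\sum_w m_w(\log w)^p/p!$. Put $P=(1-q_1)(1-q_2)$.
We always expand
\begin{equation}\label{expansion}
1/P=-\sum_{i\ge0>j}q_1^iq_2^j,
\end{equation}
so that $(x;q_1,q_2)_\infty=\Lambda[x/P]$. Let
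$K_\lambda=\sum_{(i,j)\in\lambda}q_1^{i-1}q_2^{j-1}$ and $I_\lambda=1-PK_\lambda$.
The standard arm--leg identity (see the proof of \cite[Theorem 2.11]{NY03}) reads, in our
conventions,
\begin{equation}\label{armleg}
\N_{\lambda,\mu}(u)=\Lambda\bigl[u(K_\lambda+q^{-1}K_\mu^*-P^*K_\lambda K_\mu^*)\bigr]
=\Lambda\bigl[u(1-I_\lambda I_\mu^*)/P\bigr].
\end{equation}
To a pair of partitions attach
$E=u_1I_{\lambda^{(1)}}+u_2I_{\lambda^{(2)}}=u_1+u_2-P\sum_v v$, where
$v=u_\alpha q_1^{i-1}q_2^{j-1}$ runs over the boxes of both diagrams. Then
\[
\ch_2E=\frac{a^2}{4}-\e_1\e_2\bigl(|\lambda^{(1)}|+|\lambda^{(2)}|\bigr),\qquad
\ch_3E=-\e_1\e_2\sum_v\log(q^{1/2}v).
\]
Together with \eqref{armleg}, this shows that the contribution of the pair to the
\emph{full} function $\Z^{[l]}$ is
\begin{equation}\label{W}
W(E)=(z/q)^{-\frac{\ch_2E}{\e_1\e_2}}\;e^{\frac{l\ch_3E}{\e_1\e_2}}\;
\Lambda\bigl[(EE^*-2)/P\bigr].
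\end{equation}

\subsection{Poles and residues}

All our series have the form $z^{-\kappa a^2/(\e_1\e_2)}\sum_n h_n(a)z^n$, with
$\kappa>0$, $n\in\frac18\mathbb{Z}_{\ge0}$ and $h_n$ meromorphic. To expand such a series
at a real point $a_0$, put $a=a_0+\delta$ and expand in $\delta$, treating $\log z$ as a
separate variable. The result is a formal series in increasing real powers of $z$, with
coefficients in $\mathbb{C}[\log z]((\delta))$. Poles and residues always refer to this
expansion, which is compatible with products and with rescalings of $z$. No convergence in
$z$ is needed. The only possible real poles of $\Z^{[l]}$ are the points
\[
a_{r,s}=r\e_1+s\e_2,\qquad r,s\in\mathbb{Z}.
\]

\begin{prop}\label{prop:res}
For all $l,r,s\in\mathbb{Z}$, the series $\Z^{[l]}$ has at most a simple pole at
$a_{r,s}$, and
\begin{equation}\label{res}
\Res_{a_{r,s}}\Z^{[l]}+\Res_{a_{r,-s}}\Z^{[l]}=0.
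\end{equation}
\end{prop}

We first count the vanishing factors in \eqref{W}. A \emph{staircase} is a nonempty set
$A\subset\mathbb{Z}^2$ that is bounded on the left and from below, and is closed under the
steps $(1,0)$ and $(0,1)$. It is a quadrant $(r,s)+\mathbb{Z}_{\ge0}^2$ with a Young
diagram $\lambda$ removed, and we call $(r,s)$ its \emph{corner}. For
$S\subset\mathbb{Z}^2$ put $[S]=P\sum_{(i,j)\in S}q_1^iq_2^j$, so that
$[A]=q_1^rq_2^sI_\lambda$. Connected components are taken with respect to horizontal and
vertical adjacency.

\begin{lemma}\label{lem:count}
For staircases $A,B$, the coefficient of $q_1^0q_2^0$ in $-[A][B]^*/P$ is the number of
components of $B\setminus A$ that are bounded from above.
\end{lemma}

\begin{proof}
Let $\alpha_j,\beta_j$ be the left ends of the rows of $A,B$ at height $j$, with the value
$+\infty$ for an empty row. Both sequences are nonincreasing. If $A$ has corner $(r,s)$ and
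diagram $\lambda$, then $\alpha_j\ge r$, and by \eqref{expansion}
\[
-[A]/P=q_1^rq_2^s(K_\lambda-1/P)=\sum_j\sum_{r\le i<\alpha_j}q_1^iq_2^j,
\qquad\text{while}\qquad
[B]=\sum_{j:\,\beta_j<\infty}q_1^{\beta_j}(q_2^j-q_2^{j+1}).
\]
So the coefficient in question is
\[
\#\{j: r\le\beta_j<\alpha_j\}-\#\{j: r\le\beta_j<\alpha_{j+1}\}
=\#\{j:\alpha_{j+1}\le\beta_j<\alpha_j\}.
\]
The row of $B\setminus A$ at height $j$ is the interval $[\beta_j,\alpha_j)$. The last
condition says that this row is nonempty and does not touch the row above it, that is, it
is the top row of a component.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
To a pair of staircases $(A,B)$ attach
\[
E=q_1^{-r/2}q_2^{-s/2}\bigl(e^{\delta/2}[A]+e^{-\delta/2}[B]\bigr).
\]
By \eqref{W}, the sum of $W(E)$ over the pairs with corners $(r,s),(0,0)$ is $\Z^{[l]}$ at
$a=a_{r,s}+\delta$. The sum over the pairs with corners $(r,0),(0,s)$ is $\Z^{[l]}$ at
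$a=a_{r,-s}+\delta$. Only finitely many pairs contribute to each power of $z$.

\emph{Grouping the terms.}
For a pair of either kind, let $S_1,\dots,S_m$ be those components of the symmetric
difference $A\triangle B$ that are bounded from above. A point of $A\setminus B$ is never
adjacent to a point of $B\setminus A$, because the larger of the two would lie in
$A\cap B$. So each $S_i$ lies in $A$ or in $B$, and we put $\sigma_i=1$ or $\sigma_i=-1$
accordingly.

A step from a point of $A\triangle B$ either stays in the same component or enters
$A\cap B$. Hence transferring any $S_i$ to the other staircase gives again a pair of
staircases, with the same symmetric difference. If $S_i$ is finite, the corners do not
change. Far to the right, $A\triangle B$ is a horizontal strip of height $|s|$. So at most
one $S_i$ is infinite, and none is if $s=0$. Transferring the infinite component exchanges
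the second coordinates of the two corners, and thus exchanges the two kinds of pairs.
In this way the pairs of both kinds fall into families, each indexed by all
$\sigma\in\{\pm1\}^m$.

\emph{Summing over a family.}
Let $A_0,B_0$ be the staircases obtained from $A,B$ by deleting all the $S_i$. Introduce new
variables $\delta_1,\dots,\delta_m$ and the finite sum of monomials
\[
\mathcal{E}=q_1^{-r/2}q_2^{-s/2}
\Bigl(e^{\delta/2}[A_0]+e^{-\delta/2}[B_0]+\sum_{i=1}^m e^{\delta_i/2}[S_i]\Bigr).
\]
The member $\sigma$ of the family has $E=\mathcal{E}|_{\delta_i=\sigma_i\delta}$.
Let $G(\delta,\delta_1,\dots,\delta_m)$ be the expression $W(\mathcal{E})$ in which we omit
the coefficient of $q_1^0q_2^0$ from the argument of $\Lambda$. The remaining product
converges locally uniformly near the origin, and none of its factors vanishes there, since
$q_1^iq_2^j\neq1$ for $(i,j)\ne(0,0)$. So $G$ is a power of $z$ times a power series in
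$\delta,\delta_1,\dots,\delta_m$.

At $\delta_i=\sigma_i\delta$ the omitted part is the coefficient of $q_1^0q_2^0$ in
\[
\bigl([A][A]^*+[B][B]^*-2+e^{\delta}[A][B]^*+e^{-\delta}[B][A]^*\bigr)/P,
\]
where $(A,B)$ is the member $\sigma$. By Lemma \ref{lem:count} and \eqref{expansion} it
equals $-\sum_ie^{-\sigma_i\delta}$. Therefore
\[
W(E)=\frac{G(\delta,\sigma_1\delta,\dots,\sigma_m\delta)}{\prod_i(1-e^{-\sigma_i\delta})}
=\frac{H(\delta,\sigma_1\delta,\dots,\sigma_m\delta)}{\sigma_1\cdots\sigma_m\,\delta^m},
\qquad H=G\prod_{i=1}^m\frac{\delta_i}{1-e^{-\delta_i}}.
\]
Here $H$ is again a power series, and it does not depend on $\sigma$. Summation over
$\sigma_i=\pm1$ keeps only the monomials of $H$ that are odd in $\delta_i$, so it cancels
one power of $\delta$ in the denominator.

The members of one kind in a family are obtained by varying all the signs except at most
one. Their sum thus has at most a simple pole. The sum over the whole family has no pole,
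which gives \eqref{res}. For $s=0$ the two kinds coincide, and the argument shows that
$\Z^{[l]}$ is regular at $a_{r,0}$.
\end{proof}

\section{Blowup relations on $\mathbb{C}^2/\mathbb{Z}_2$ from Liouville's theorem}
\label{sec:rel}

\subsection{General scheme}

Consider a pair of series $F_c$, indexed by the two even or the two odd classes
$c\bmod 4$. We call the pair \emph{balanced} if both series have at most simple poles at
the points $a_{r,s}$, and
\begin{equation}\label{balanced}
\Res_{a_{r,s}}F_c+\Res_{a_{r,-s}}F_{c+2s}=0\qquad\text{for all } r,s,c.
\end{equation}
This property is preserved by the shift $c\mapsto c+2$, and by linear combinations whose
coefficients are series in $z$ independent of $a$ and $c$. A single series $F$ is called
balanced if the pair $F,F$ is. Proposition \ref{prop:res} says that $\Z^{[l]}$ is balanced.

\begin{prop}\label{prop:glue}
For all $l,d$ and either parity of $c$, the pair $\Zh^d_c$ is balanced.
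\end{prop}

\begin{proof}
The parameters $(2\e_1,\e_2-\e_1)$ and $(\e_1-\e_2,2\e_2)$ of the two factors in
\eqref{hatZ} again satisfy \eqref{region}. Put $a=a_{r,s}+\delta$ and $p=(k+r+s)/2$. Then
\[
a+k\e_1=p\cdot2\e_1+s(\e_2-\e_1)+\delta,\qquad
a+k\e_2=r(\e_1-\e_2)+p\cdot2\e_2+\delta.
\]
If $c+r+s$ is odd, then $p\notin\mathbb{Z}$. All factors are then regular, and both
residues in \eqref{balanced} vanish.

Otherwise $p$ runs over a class modulo $2$. This class is stable under $p\mapsto-p$, and it
does not change under $(c,s)\mapsto(c+2s,-s)$. By Proposition \ref{prop:res} the two factors
have expansions
\[
f_{p,s}\,\delta^{-1}+f'_{p,s}+O(\delta),\qquad g_{r,p}\,\delta^{-1}+g'_{r,p}+O(\delta),
\]
where $f_{p,s}$ is odd in $s$ and $g_{r,p}$ is odd in $p$. Since $\Z^{[l]}$ is an even
function, we also have $f_{-p,-s}=-f_{p,s}$ and $f'_{-p,-s}=f'_{p,s}$. In particular
$f_{p,s}$ is even in $p$, so the coefficient $\sum_pf_{p,s}g_{r,p}$ of $\delta^{-2}$
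vanishes. The residue is
\[
\sum_pf_{p,s}\,g'_{r,p}+\sum_pf'_{p,s}\,g_{r,p}.
\]
Under $s\mapsto-s$ the first sum changes sign term by term, and the second does so after
the substitution $p\mapsto-p$.
\end{proof}

Next we remove a common factor from \eqref{hatZ}. Let
$\Gamma_c=\{(i,j)\in\mathbb{Z}^2: i+j\equiv c \bmod 2\}$. For $\Gamma=\Gamma_c$ or
$\Gamma=\mathbb{Z}^2$ put
\[
\Theta_\Gamma(u)=\prod_{(i,j)\in\Gamma,\ i\ge0>j}
(1-uq_1^iq_2^j)^{-1}(1-u^{-1}q_1^iq_2^j)^{-1}.
\]
Thus $\Theta_{\mathbb{Z}^2}$ is the 1-loop part of $\Z^{[l]}$. By \eqref{poch},
\[
(uq_1^k;q_1^2,q_2q_1^{-1})_\infty\,(uq_2^k;q_1q_2^{-1},q_2^2)_\infty
\]
is the product of $(1-uq_1^iq_2^j)^{-1}$ over the points of $\Gamma_k$ in the two disjoint
regions $\{j<0,\ i+j\ge k\}$ and $\{i\ge0,\ i+j<k\}$. These are the points of $\Gamma_k$ in
the quadrant $i\ge0>j$, together with the triangle
\[
\Delta_k=\{(i,j)\in\Gamma_k:\ i,j\ge0,\ i+j<k\quad\text{or}\quad i,j<0,\ i+j\ge k\},
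\qquad |\Delta_k|=\lfloor k^2/4\rfloor.
\]
So the 1-loop parts in the $k$-th term of \eqref{hatZ} multiply to
$\Theta_{\Gamma_c}L_k$, where
\[
L_k(u)=\prod_{(i,j)\in\Delta_k}(1-uq_1^iq_2^j)^{-1}
\prod_{(i,j)\in\Delta_{-k}}(1-u^{-1}q_1^iq_2^j)^{-1}.
\]
In particular,
\begin{equation}\label{L2}
L_0=L_{\pm1}=1,\qquad L_2(u)=L_{-2}(u^{-1})=\frac1{(1-u)(1-q^{-1}u^{-1})}.
\end{equation}
The classical parts multiply to
\[
(q_1^dz/q)^{-\frac{(a+k\e_1)^2}{8\e_1(\e_2-\e_1)}}\,
(q_2^dz/q)^{-\frac{(a+k\e_2)^2}{8\e_2(\e_1-\e_2)}}
=(z/q)^{-\frac{a^2}{8\e_1\e_2}}\,u^{dk/4}\,(q^{d-1}z)^{k^2/8}.
\]
Altogether $\Zh^d_c=(z/q)^{-a^2/(8\e_1\e_2)}\,\Theta_{\Gamma_c}\,R^d_c$, where
\begin{equation}\label{R}
R^d_c=\sum_{k\equiv c \bmod 4}u^{\frac{dk}4}(q^{d-1}z)^{\frac{k^2}8}L_k(u)\,
\Z^{[l]}_{inst}(uq_1^{k};q_1^2,q_2q_1^{-1}|q_1^dz)\,
\Z^{[l]}_{inst}(uq_2^{k};q_1q_2^{-1},q_2^2|q_2^dz).
\end{equation}
The poles in $\mathbb{C}^*$ of the coefficients of $R^d_c$ are among the points
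$u=q_1^rq_2^s$ with $(r,s)\in\Gamma_c$. Also $R^d_c(u^{-1})=R^d_{-c}(u)$.

\begin{prop}\label{prop:vanish}
Let $\Gamma$ be one of $\Gamma_0,\Gamma_1,\mathbb{Z}^2$, let $\kappa>0$, and let
\[
F_c=(z/q)^{-\kappa a^2/(\e_1\e_2)}\,\Theta_\Gamma(u)\sum_n\phi_{c,n}(u)z^n
\]
be a balanced pair. Suppose that every $\phi_{c,n}$
\begin{enumerate}
\item[(i)] is a real power of $u$ times a rational function, whose poles in $\mathbb{C}^*$
are among the points $q_1^rq_2^s$ with $(r,s)\in\Gamma$;
\item[(ii)] tends to $0$ as $u\to0$ and as $u\to\infty$.
\end{enumerate}
Then both series $F_c$ vanish.
\end{prop}

\begin{proof}
Suppose not, and choose a nonzero $\phi=\phi_{c,n}$ with $n$ minimal over both values of
$c$. Let $(r,s)\in\Gamma$. In the expansion of $F_c$ at $a_{r,s}$, the lowest power of $z$
has coefficient $\Theta_\Gamma\phi$, up to an invertible power series in $\delta$. So
$\Theta_\Gamma\phi$ has at most a simple pole at $a_{r,s}$. There are three cases.
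\begin{itemize}
\item If $rs\le0$ and $s\neq0$, then $\Theta_\Gamma$ itself has a pole at $a_{r,s}$.
\item If $s=0$, then \eqref{balanced} says that the residue of $F_c$ is zero, so
$\Theta_\Gamma\phi$ is regular.
\item If $rs>0$, then every exponent of $z$ in the expansion of $F_{c+2s}$ at $a_{r,-s}$
exceeds the lowest exponent of $F_c$ at $a_{r,s}$ by at least
$\kappa(a_{r,s}^2-a_{r,-s}^2)/(\e_1\e_2)=4\kappa rs>0$. By \eqref{balanced},
$\Theta_\Gamma\phi$ is again regular.
\end{itemize}
As $\Theta_\Gamma$ has no zeros, $\phi$ is regular at $a_{r,s}$ in each case. By (i),
$\phi$ is a power of $u$ times a Laurent polynomial. By (ii) it is zero, a contradiction.
\end{proof}

Now take any of the relations \eqref{even1}--\eqref{CS} and move all its terms to one
side. By Proposition \ref{prop:glue} we get a balanced pair. By
Proposition \ref{prop:vanish}, it remains to replace $\Zh$ by $R$ and to check two things
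for both values of $c$:
\begin{enumerate}
\item[(A)] for each $n$, the coefficients of $z^n$ in all terms of the relation lie in the
same space $u^\gamma\,\mathbb{C}(u)$;
\item[(B)] the difference of the two sides tends to $0$ as $u\to\infty$.
\end{enumerate}
The limit $u\to0$ follows from (B), since $u\mapsto u^{-1}$ takes the relation for $c$ to
the relation for $-c$. For $l=0,1$, the $k$-th term of \eqref{R} is
$O(u^{dk/4-\lfloor k^2/4\rfloor})$ by \eqref{asymp}. We always have $|d|\le2$, so
\emph{the terms with $|k|\ge3$ tend to zero}.

\begin{Remark}\label{rem:allq}
Written in terms of $R^d_c$, each relation is, power by power in $z$, an identity between
rational functions of $u^{1/4},q_1^{1/8},q_2^{1/8}$. The same is true of \eqref{level1} and
\eqref{level2}, because
$(z;q_1,q_2)_\infty=\exp\bigl(-\sum_{m\ge1}\frac{z^m}{m(1-q_1^m)(1-q_2^m)}\bigr)$.
The parameters \eqref{region} are Zariski dense. Hence the identities hold for all
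$q_1,q_2$ at which their terms are defined, including $\e_1/\e_2\in\mathbb{Q}_{<0}$.
They hold as identities of functions wherever the series converge.
\end{Remark}

\subsection{Relations in the even sector}

Let $l=0$ or $1$, and $|d|\le2$. As $u\to\infty$, only $k=0$ survives in $R^d_0$. In
$R^d_2$ a term survives only if $k=d=\pm2$. By \eqref{asymp} and \eqref{L2},
\begin{equation}\label{evenlim}
R^d_0\to1,\qquad R^{0}_2,\ R^{\pm1}_2\to0,\qquad R^{\pm2}_2\to-q^{\pm1/2}z^{1/2}.
\end{equation}
This gives (B) for \eqref{even1} and \eqref{even2}. For $l=0$ the coefficients of $R^d_c$
lie in $u^{dc/4}\,\mathbb{C}(u)$. As $c$ is even, (A) holds with $\gamma=c/4$ for
\eqref{even1} and with $\gamma=0$ for \eqref{even2}. Both relations are proved.

\subsection{Relations in the odd sector}

Let $l=0$ and $c=\pm1$, so that $c+2\equiv-c$. The coefficients of $R^d_c$ and of
$R^{-d}_{-c}$ lie in $u^{dc/4}\,\mathbb{C}(u)$, which is (A). As $u\to\infty$ only the term
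$k=c$ of $R^d_c$ matters. Its instanton corrections are $O(u^{dc/4-1})$ by \eqref{asymp}.
So for $|d|\le2$,
\[
R^d_c=u^{dc/4}(q^{d-1}z)^{1/8}+o(1)=q^{d/4}R^{-d}_{-c}+o(1).
\]
This is (B), and \eqref{odd} is proved.

\subsection{Chern--Simons modification}

Let $l=1$ and $c\in\{0,2\}$. Condition (B) for \eqref{CS} follows from \eqref{evenlim}.
The coefficient of $z^n$ in the $k$-th term of \eqref{R} involves $n-k^2/8$ boxes in total,
and $k^2/8\equiv c/4 \bmod 2$. So the coefficient of $z^n$ in $R^d_c$ lies in
$u^{dc/4+n/2-c/8}\,\mathbb{C}(u)$. For $R^2_c$ and $R^0_c$ the exponent is $n/2-c/8$
modulo $1$. For $z^{1/2}R^1_{2-c}$ it is
\[
\frac{2-c}{4}+\frac{n-1/2}{2}-\frac{2-c}{8}=\frac n2-\frac c8 .
\]
Thus (A) holds, and \eqref{CS} is proved.

\begin{Remark}\label{rem:misprint}
The level $1$ relation is printed in the arXiv version of \cite[Subsection 3.4]{S20} with
shift $d=1$ in both terms of the right side. That form fails at order $z^{1/2}$, because
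the coefficients $q^{-1/2}(L_2+L_{-2})$ of $R^0_2$ and $u^{1/2}L_2+u^{-1/2}L_{-2}$ of
$R^1_2$ are different. The computation given there uses the shifts $2,0,1$, as in
\eqref{CS}. We also read the argument of the second factor as $uq_2^{2n}$ throughout, in
accordance with the definition \cite[(3.2)]{S20}.
\end{Remark}

\section{Applications}\label{sec:appl}

In this section we apply Proposition \ref{prop:vanish} to a single series, with
$\Gamma=\mathbb{Z}^2$ and $\kappa=1/4$. The series are even in $a$, so in (ii) only the
limit $u\to\infty$ has to be checked.

\subsection{Proof of identities \eqref{level1} and \eqref{level2}}

\paragraph{Level $1$.}
The series $\Z^{[1]}-\Z^{[-1]}$ is balanced. The coefficient of $z^n$ in
$\Z^{[1]}_{inst}-\Z^{[-1]}_{inst}$ lies in $u^{n/2}\,\mathbb{C}(u)$ and tends to zero by
\eqref{asymp}. Hence $\Z^{[1]}_{inst}=\Z^{[-1]}_{inst}$.

Now invert $u,q_1,q_2$ in a term of \eqref{inst} with $n$ boxes. By \eqref{N}, its
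denominator consists of $2n$ pairs $(1-w)(1-q^{-1}w^{-1})$, so it is multiplied by
$q^{2n}$. So is the factor $(z/q)^n$, while the Chern--Simons factor is inverted. Thus
$\Z^{[-1]}_{inst}(u;q_1,q_2|z)=\Z^{[1]}_{inst}(u^{-1};q_1^{-1},q_2^{-1}|z)$, and
\eqref{level1} follows by evenness in $a$.

\paragraph{Level $2$.}
The series $\Z^{[2]}-(z;q_1,q_2)_\infty\Z^{[0]}$ is balanced, and both instanton parts have
coefficients in $\mathbb{C}(u)$. So it suffices to show that
$\Z^{[2]}_{inst}\to(z;q_1,q_2)_\infty$ as $u\to\infty$. By \eqref{termbound} only the pairs
$(\varnothing,\mu)$ survive. By \eqref{armleg},
$\N_{\varnothing,\mu}(u)=\prod_{(i,j)\in\mu}(1-uq_1^{-i}q_2^{-j})$. With $t=q_2^{-1}$ we get
\[
\lim_{u\to\infty}\Z^{[2]}_{inst}
=\sum_\mu\frac{\prod_{(i,j)\in\mu}(-zq_1^{-i}q_2^{-j})}{\N_{\mu,\mu}(1)}
=\sum_\mu\prod_{(i,j)\in\mu}
\frac{z\,t^{2j-1}}{(1-q_1^{\leg_\mu}t^{\arm_\mu+1})(1-q_1^{\leg_\mu+1}t^{\arm_\mu})}.
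\]
The second equality uses $\sum\arm_\mu=\sum(j-1)$ and $\sum\leg_\mu=\sum(i-1)$, the sums
being over the boxes of $\mu$. The Cauchy identity for Macdonald polynomials with parameters
$q_1,t$, evaluated at $(x,xt,xt^2,\dots)$ and $(1,t,t^2,\dots)$, states that
\begin{equation}\label{cauchy}
\sum_\nu\prod_{(i,j)\in\nu}
\frac{x\,t^{2(i-1)}}{(1-q_1^{\arm_\nu}t^{\leg_\nu+1})(1-q_1^{\arm_\nu+1}t^{\leg_\nu})}
=\prod_{i,j\ge0}\frac1{1-xq_1^it^j};
\end{equation}
see \cite[Ch.~VI, (4.13), (6.17), (6.19)]{M95}. Take $\nu=\mu'$ and $x=zt$. By \eqref{poch}
the limit is $(z;q_1,q_2)_\infty$, which proves \eqref{level2}.

\subsection{Nakajima--Yoshioka blowup relations}

All results announced in the Introduction are now proved. We add that the level $0$
relations of \cite{NY05}, and the higher ones found in \cite{S20}, come out in the same way.
For $c\in\mathbb{Z}/2\mathbb{Z}$ let
\[
Y^d_c=\sum_{k\equiv c \bmod 2}\Z^{[0]}(uq_1^k;q_1,q_2q_1^{-1}|q_1^dz)\,
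\Z^{[0]}(uq_2^k;q_1q_2^{-1},q_2|q_2^dz).
\]
The proof of Proposition \ref{prop:glue}, with $p=k+r+s$, shows that each $Y^d_c$ is
balanced. Divide by the classical and 1-loop parts of $\Z^{[0]}(u;q_1,q_2|z)$. The $k$-th
term becomes $u^{(d+1)k/2}(q^dz)^{k^2/4}L_k$ times two instanton parts, where $\Delta_k$ is
now defined with $\mathbb{Z}^2$ in place of $\Gamma_k$ and has $k(k+1)/2$ points. This term
is $O(u^{k(d-k)/2})$. If $|d|\le1$, or if $|d|=2$ and $c=0$, only the terms $k=0$ and $k=d$
can survive as $u\to\infty$, and the limits $\beta^d_c$ are
\[
\beta^{0}_0=\beta^{\pm1}_0=1,\qquad \beta^{\pm2}_0=1-q^{\pm1}z,\qquad
\beta^0_1=0,\qquad \beta^{\pm1}_1=\mp(q^{\pm1}z)^{1/4}.
\]
The coefficients are rational in $u$, except for $(d,c)=(0,1)$, where they lie in
$u^{1/2}\,\mathbb{C}(u)$ and the limit is zero. So Proposition \ref{prop:vanish} gives
$Y^d_c=\beta^d_c\,\Z^{[0]}$ in all these cases.

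\section{Further questions}
\begin{itemize}
\item Proposition \ref{prop:res} holds at every level $l$, but for $|l|>2$ the terms of
\eqref{inst} can grow with $u$. Which bilinear relations survive at these levels?
\item The proof of Proposition \ref{prop:glue} makes little use of the self-intersection
number $-2$. It would be natural to try it on other curves and on chains of curves, and
in the presence of fundamental matter.
\item A residue formula is known for the 4d $SU(N)$ theory \cite{SB22}. Can steps 2 and 3
be adapted to give the higher rank relations of \cite{BGM18}?
\end{itemize}

\end{document}
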